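\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\HH{\mathbb{H}}
\newcommand\RR{\mathbb{R}}
\newcommand\fw{\mathfrak{w}}
\newcommand\sD{\mathscr{D}}
\newcommand\sL{\mathscr{L}}
\newcommand\sO{\mathscr{O}}
\newcommand\sU{\mathscr{U}}
\newcommand\sX{\mathscr{X}}
\newcommand\eps{\varepsilon}
\newcommand\vt{\vartheta}

\begin{document}

\title[Well-posedness of the Heston obstacle problem]{Necessary and Sufficient Conditions for Well-Posedness of the Heston Obstacle Problem in Weighted Sobolev Spaces}
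\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the obstacle problem for the elliptic Heston operator, on a possibly unbounded subdomain of the half-plane, is well posed in weighted spaces $W^{2,p}$, $1<p<\infty$. The criterion does not involve the data. It consists of the existence of one Lyapunov function near infinity and an inequality at each corner of the domain. When it holds, every source function in $L^p$ gives a unique solution, whose $W^{2,p}$ norm is bounded by the natural norms of the data. When it fails, some source function gives no solution. For the half-plane, quadrants and strips we compute the exact range of admissible weights, and this range is sufficient on every domain in our class. For $p=2$ this removes the envelope, barrier and moment hypotheses from a theorem of Daskalopoulos and Feehan.
\end{abstract}

\maketitle
\tableofcontents

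\section{Introduction}

Let $\sO$ be a domain, bounded or not, in $\HH:=\RR\times(0,\infty)$. Put $\Gamma_1:=\HH\cap\partial\sO$ and let $\Gamma_0$ be the interior of $\{y=0\}\cap\partial\sO$. This article concerns the obstacle problem
\begin{equation}\label{eq:obstacle}
\min\{Au-f,\,u-\psi\}=0\quad\text{a.e. on }\sO,\qquad u=g\quad\text{on }\Gamma_1,
\end{equation}
for the Heston operator \cite{Heston},
\begin{equation}\label{eq:A}
Au:=-\frac y2\left(u_{xx}+2\rho\sigma u_{xy}+\sigma^2u_{yy}\right)-\Big(r-q-\frac y2\Big)u_x-\kappa(\theta-y)u_y+ru.
\end{equation}
The operator degenerates on $\Gamma_0$, where no boundary condition is imposed. When $f=0$, problem \eqref{eq:obstacle} is the pricing problem for a perpetual American option with payoff $\psi$.

\begin{assump}[Coefficients]\label{assump:coeff}
The constants in \eqref{eq:A} obey $\sigma,\kappa,\theta>0$, $|\rho|<1$ and $r,q\ge0$. We set
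\[
\beta:=\frac{2\kappa\theta}{\sigma^2},\qquad \mu:=\frac{2\kappa}{\sigma^2},\qquad b_1:=r-q-\frac{\kappa\theta\rho}{\sigma}.
\]
(A negative $\sigma$ is handled by changing the signs of $\sigma$ and $\rho$.)
\end{assump}

Daskalopoulos and Feehan \cite[Theorem 1.6]{DF} solved \eqref{eq:obstacle} in a space $H^2(\sO,\fw)$ with weight $y^{\beta-1}e^{-\gamma|x|-\mu y}$, for small $\gamma>0$, when $r>0$, $b_1=0$, and $\Gamma_1$ is vertical near the axis. They assume that there are envelope functions $m\le M$ with $Am\le f\le AM$ and $\psi\le M$, together with a barrier function adapted to $m$, $M$ and $g$. They also require extra integrability of all these functions. Their estimate is
\[
\|u\|_{H^2}\le C\big(\|(1+y)f\|_{L^2}+\|(1+y)^{3/2}g\|_{H^2}+\|(1+y)\psi\|_{H^2}+\|(1+y)^2u\|_{L^2}\big).
\]
It is natural to ask whether the problem is well posed for \emph{all} $f\in L^2$ and $g,\psi\in H^2$ with $\psi\le g$ on $\Gamma_1$, with neither the powers of $1+y$ nor the last term in the estimate. We find exactly when this is so, and we do the same in $L^p$ for every $p\in(1,\infty)$.

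\subsection{Summary of main results}

Fix $1<p<\infty$. We consider weights
\begin{equation}\label{eq:weight}
\fw(x,y):=y^{\alpha-1}e^{-\phi(x,y)},\qquad 0<\alpha<p\beta,
\end{equation}
where $\phi$ is Lipschitz and bounded below on $\HH$, and $\operatorname{ess\,inf}\phi_y>0$. The \emph{standard weight} is that of \cite{DF}, for which $\alpha=\beta$ and $\phi=\gamma|x|+\mu y$ with $\gamma>0$. We write $\|\cdot\|$ for the norm of $L^p(\sO,\fw):=L^p(\sO,\fw\,dx\,dy)$ and define $W^{2,p}(\sO,\fw)$ by the norm
\[
\|u\|_{2,p}:=\|yD^2u\|+\|(1+y)Du\|+\|(1+y)^{1/2}u\|.
\]
For $p=2$ and the standard weight, this is the space $H^2(\sO,\fw)$ of \cite{DF}.

\begin{assump}[Domain]\label{assump:domain}
There is a $\delta_0>0$ with the following properties.
\begin{enumerate}
\item The set $\sO\cap\{y<\delta_0\}$ is a non-empty finite union of sets $\{x_i^-(y)<x<x_i^+(y),\ 0<y<\delta_0\}$ with disjoint closures. Here $x_i^-<x_i^+$ on $[0,\delta_0]$, and each $x_i^\pm$ lies in $C^{1,1}[0,\delta_0]$ or is identically $\pm\infty$.
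\item In a disc of fixed radius about each point of $\Gamma_1\cap\{y\ge\delta_0/2\}$, the domain is, after a rotation, the region above a graph with uniformly bounded $C^{1,1}$ norm.
\end{enumerate}
The points of the finite set $\Sigma:=\bar\Gamma_1\cap\{y=0\}$ are called \emph{corners}.
\end{assump}

This class contains the domains of \cite[Theorem 1.6]{DF}, and it allows any angle in $(0,\pi)$ at a corner. Functions in $W^{2,p}(\sO,\fw)$ are continuous on $\sO\cup\Gamma_1$, so conditions on $\Gamma_1$ are understood pointwise.

\subsubsection{Well-posedness in $H^2(\sO,\fw)$}
Put
\[
Q(a,k):=\tfrac12(a^2+2\rho\sigma ak+\sigma^2k^2)-\tfrac12a-\kappa k,\qquad \Lambda(a,k):=(r-q)a+\kappa\theta k,
\]
so that
\begin{equation}\label{eq:exp}
Ae^{ax+ky}=\big(r-\Lambda(a,k)-yQ(a,k)\big)e^{ax+ky}.
\end{equation}
The set $\{a:Q(a,\mu/p)<0\}$ is a bounded open interval containing $0$. For $a$ in this interval, $Q(a,\cdot)$ has the roots
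\[
k_\pm(a)=\sigma^{-2}\Big(\kappa-\rho\sigma a\pm\sqrt{(\kappa-\rho\sigma a)^2-\sigma^2a(a-1)}\Big).
\]
The function $\Lambda(a,k_-(a))$ is convex, vanishes at $0$, and is less than $r$ for small $a>0$. We may therefore define $\gamma_\pm(p)$ by
\begin{equation}\label{eq:I}
I_p:=\big\{a:\ Q(a,\mu/p)<0,\ \Lambda(a,k_-(a))<r\big\}=:\big(-\gamma_-(p)/p,\ \gamma_+(p)/p\big).
\end{equation}
Then $\gamma_+(p)>0$ and $\gamma_-(p)\ge0$, and $\gamma_-(p)>0$ exactly when $r>0$. Our condition on the standard weight is
\begin{equation}\label{eq:W}
\gamma<\gamma_+(p)\ \text{ if }\ \sup_\sO x=+\infty,\qquad\text{and}\qquad \gamma<\gamma_-(p)\ \text{ if }\ \inf_\sO x=-\infty.
\end{equation}
We say that $\sO$ has \emph{wide ends} if, for each sign such that $\sup_\sO(\pm x)=\infty$, the set $\sO\cap\{\pm x>0\}$ contains arbitrarily large half-discs centered on the axis. Examples are the domains $(x_0,x_1)\times(0,\infty)$ with $-\infty\le x_0<x_1\le\infty$, and all domains which agree with one of these outside a bounded set.

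\begin{thm}[Well-posedness of the obstacle problem in $H^2$]\label{thm:H2}
Let $p=2$, let $\fw$ be the standard weight, and suppose that $b_1=0$, or $\beta\ge1$, or $\Sigma=\varnothing$. If \eqref{eq:W} holds, then for all $f\in L^2(\sO,\fw)$ and $g,\psi\in H^2(\sO,\fw)$ with $\psi\le g$ on $\Gamma_1$, problem \eqref{eq:obstacle} has a unique solution $u\in H^2(\sO,\fw)$, and
\[
\|u\|_{H^2(\sO,\fw)}\le C\big(\|f\|_{L^2(\sO,\fw)}+\|g\|_{H^2(\sO,\fw)}+\|\psi\|_{H^2(\sO,\fw)}\big),
\]
where $C=C(A,\sO,\gamma)$. If \eqref{eq:W} fails and $\sO$ has wide ends, then for some $f\in L^2(\sO,\fw)$ the problem with $g=\psi=0$ has no solution in $H^2(\sO,\fw)$.
\end{thm}

\begin{rmk}[Comparison with the theorem of Daskalopoulos and Feehan]
Theorem \ref{thm:H2} needs no envelope functions, barrier function or additional moments. If envelope functions happen to exist, the bounds $m\le u\le M$ of \cite{DF} follow from \eqref{eq:K} below. Corollary \ref{cor:envelope} recovers the existence assertion of \cite[Theorem 1.6]{DF} for every $\gamma>0$. Its uniqueness assertion requires $\gamma$ to be small in terms of $r$ (Example \ref{ex:nonunique}), and the theorem does not extend to all $b_1\neq0$ (Example \ref{ex:corner}).
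\end{rmk}

\subsubsection{The criterion for general coefficients, domains and weights}
Theorem \ref{thm:H2} is a case of a general criterion, which uses two notions.

\begin{defn}[Lyapunov function]\label{defn:Lyapunov}
A \emph{Lyapunov function} is a $C^2$ function $h$, defined on the part of $\sO$ outside some closed disc, such that for positive constants $c,C$,
\[
ce^{\phi/p}\le h\le Ce^{\phi/p},\qquad |Dh|\le Ch,\qquad Ah\ge c(1+y)h.
\]
\end{defn}

\begin{defn}[Exponent of a corner]\label{defn:corner}
Near $P=(x_P,0)\in\Sigma$ put
\[
X:=\pm\frac{x-x_P-\rho y/\sigma}{\sqrt{1-\rho^2}},\qquad Y:=\frac y\sigma,\qquad \tau:=\pm\frac{2b_1}{\sigma\sqrt{1-\rho^2}},
\]
with the sign for which $X>0$ on $\Gamma_0$ near $P$. In the polar coordinates $(R,\vt)$ of $(X,Y)$, the tangent cone of $\sO$ at $P$ is $\{0<\vt<\omega\}$, where $0<\omega<\pi$. Let $\Theta_\lambda$ be the solution of
\[
\sL_\lambda\Theta:=\sin\vt\,\Theta''+(\beta\cos\vt-\tau\sin\vt)\Theta'+\lambda\big((\lambda+\beta)\sin\vt+\tau\cos\vt\big)\Theta=0
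\]
which is analytic on $[0,\pi)$ and equals $1$ at $\vt=0$. We set
\[
\lambda_P:=\inf\{\lambda>0:\ \Theta_\lambda\text{ has a zero in }(0,\omega]\}.
\]
\end{defn}

Since $\beta>0$, the solution $\Theta_\lambda$ exists and depends continuously on the coefficients of the equation. As $\Theta_0=1$, we have $\lambda_P>0$, and the infimum is attained if it is finite.

\begin{thm}[Criterion for well-posedness of the obstacle problem]\label{thm:main}
Let $1<p<\infty$, let $\fw$ be as in \eqref{eq:weight}, and put $s:=1-(1+\alpha)/p$. The following are equivalent.
\begin{enumerate}
\item There is a Lyapunov function, and $\lambda_P>s$ at every corner $P$.
\item For every $f\in L^p(\sO,\fw)$, problem \eqref{eq:obstacle} with $g=\psi=0$ has a solution in $W^{2,p}(\sO,\fw)$.
\item Let $f\in L^p(\sO,\fw)$ and $g,\psi_1,\dots,\psi_n\in W^{2,p}(\sO,\fw)$ be arbitrary, subject to $\psi:=\max_i\psi_i\le g$ on $\Gamma_1$. Then \eqref{eq:obstacle} has a unique solution $u\in W^{2,p}(\sO,\fw)$. With $F_\psi:=\max_i(A\psi_i-f)^+$ and $C=C(A,\sO,p,\fw)$, it obeys
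\begin{equation}\label{eq:main}
0\le Au-f\le F_\psi,\qquad \|u\|_{2,p}\le C\big(\|f\|+\|g\|_{2,p}+\|F_\psi\|\big).
\end{equation}
\end{enumerate}
When these hold, $A$ is an isomorphism from $\sX:=\{u\in W^{2,p}(\sO,\fw):u=0\text{ on }\Gamma_1\}$ onto $L^p(\sO,\fw)$. Moreover, solutions $u,\tilde u$ for data with $\psi\le\tilde\psi$ on $\sO$ and $g\le\tilde g$ on $\Gamma_1$ obey
\begin{equation}\label{eq:stability}
\|(1+y)(u-\tilde u)^+\|\le C\|(f-\tilde f)^+\|.
\end{equation}
\end{thm}

\begin{thm}[Existence of Lyapunov functions]\label{thm:range}
Let $\phi=\gamma|x|+\mu y$ with $\gamma>0$. Condition \eqref{eq:W} is sufficient for the existence of a Lyapunov function. If $\sO$ has wide ends, it is also necessary.
\end{thm}

\begin{rmk}[The perpetual American put]
The payoff $(E-e^x)^+$ is not in $H^2(\HH,\fw)$, and \cite[\S6.3]{DF} gives second derivatives of the solution only away from the kink. However, this payoff equals $\max\{0,\psi_1\}$, where $\psi_1(x)$ is smooth, has bounded derivatives of order at most two, agrees with $E-e^x$ for $x\le\log E$, and is negative elsewhere. Hence, for the standard weight with $\gamma<\min\{\gamma_+(p),\gamma_-(p)\}$, the problem with this obstacle and $f=0$ has a unique solution in $W^{2,p}(\HH,\fw)$. When $r>0$, such $\gamma$ exist for every $p\in(1,\infty)$.
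\end{rmk}

\begin{rmk}[Scope]
Theorem \ref{thm:main} is an equivalence for every domain in Assumption \ref{assump:domain}, but we reduce the Lyapunov condition to a formula only for domains with wide ends. We do not treat $p=1$, $p=\infty$, or boundaries $\Gamma_1$ tangent to the axis.
\end{rmk}

\subsection{Survey of previous research}

Much of the work on \eqref{eq:obstacle} since \cite{DF} is local. Feehan and Pop proved H\"older continuity up to the corners \cite{FP1} and, for the equation, higher regularity up to $\Gamma_0$ away from the corners \cite{FP2}. Daskalopoulos and Feehan \cite{DF2} obtained local bounds for $Du$ and $yD^2u$ near $\Gamma_0$ when the obstacle is smooth. Kim, Jeon and Oh \cite{KJO} found the asymptotics of the free boundary of the put at the axis, and gave an example in which $Du$ is discontinuous there.

On unbounded domains, Feehan \cite{Feehan} proved maximum principles and uniqueness under growth conditions. Lamberton and Terenzi \cite{LT} solved the parabolic variational inequality on $\HH$, again assuming a dominating function. Alziary and Tak\'a\v c \cite{AT} studied the holomorphic semigroup generated by $-A$ in a weighted $L^2$ space on $\HH$.

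For homogeneous model operators on a half-space there is an $L^p$ theory, due to Koch \cite{Koch}, to Metafune, Negro and Spina \cite{MNS}, and to Negro \cite{Negro}. These operators lack the unbounded drift of $A$, and the half-space has no Dirichlet boundary, so neither condition in Theorem \ref{thm:main}(1) arises there. We know of no earlier result which solves \eqref{eq:obstacle} on unbounded domains for all data in the natural spaces, or which identifies the admissible weights.

\subsection{Mathematical highlights and guide to the article}

We use neither a bilinear form nor a global compact embedding. The central step is to show that a one-sided estimate, \eqref{eq:K}, is equivalent to the existence of one strict supersolution of a prescribed size. In one direction, we solve the equation on small discs and absorb the cutoff errors with exponentially damped copies of the supersolution. In the other, we use the stability of the inverse of $A$ under small exponential changes of the weight.

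Several ingredients are classical. Exponential conjugation is due to Combes and Thomas \cite{CT}; compare Hempel and Voigt \cite{HV} on independence of $p$. For the relation between supersolutions and maximum principles on unbounded domains, see Berestycki and Rossi \cite{BR}. Corner exponents are the basic tool of Kondrat'ev's theory \cite{Kondratev}. We use a form of Kato's inequality \cite{Kato} and the bounded penalization of Lewy and Stampacchia \cite{LS}. The function $\Lambda(a,k_-(a))$ is the large-time cumulant generating function of the log-price; see Keller-Ressel \cite{KR}. The only result on degenerate operators that we use without proof is Theorem \ref{thm:Negro}, from \cite{Negro}.

Section \ref{sec:local} contains the local estimates. In \S\ref{sec:super} we construct supersolutions and prove Theorem \ref{thm:range}. Section \ref{sec:linear} treats the linear problem. Theorems \ref{thm:main} and \ref{thm:H2} are proved in \S\ref{sec:obstacle}. Appendix \ref{sec:appendix} collects the facts about weighted spaces that we need.

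\subsection{Notation and conventions}

The Assumptions are in force throughout. Points are written $z=(x,y)$. Positive constants $c,C$ may change from line to line and do not depend on the data or on the position of a disc. We write $F\asymp G$ for $cG\le F\le CG$. The norm of $L^p(E,\fw)$ is $\|\cdot\|_E$, and $nB$ is the disc concentric with $B$ with $n$ times its radius. Mollifying $\phi$ changes it by a bounded amount, so we assume that $\phi$ is smooth, with bounded derivatives of every positive order. Since $\alpha<p\beta$, we have $s>-\beta$, and H\"older's inequality gives
\begin{equation}\label{eq:L1}
L^p(E,\fw)\subset L^1(E,y^{\beta-1})\quad\text{for bounded }E\subset\HH.
\end{equation}
Finally, we split
\[
A=A_0+A_1,\qquad A_1:=y\big(\tfrac12\partial_x+\kappa\partial_y\big)+r,
\]
so that $A_0$ is homogeneous of degree $-1$ under dilations.

\section{Local estimates}\label{sec:local}

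In \S\ref{subsec:scale} we introduce the length scale on which the problem is uniform. We prove a comparison principle in \S\ref{subsec:comparison} and solve the equation on small discs in \S\ref{subsec:solve}.

\subsection{Length scale, rescaling and coverings}\label{subsec:scale}

Fix $\ell\in C^\infty(\bar\HH\setminus\Sigma)$ with $0<\ell\le1$, equal to $|z-P|$ near each corner $P$ and to $1$ outside a bounded set. Define
\begin{gather*}
V:=y+\ell^{-1},\qquad H:=\ell^s(1+y)^{-1-(\alpha-1)/p}e^{\phi/p},\\
N_E(v):=\|yD^2v\|_E+\|(1+y)Dv\|_E+\|Vv\|_E,\qquad N:=N_\sO.
\end{gather*}
By Lemma \ref{lem:Hardy}, $N$ is an equivalent norm on $\sX$. Note that
\[
y/\ell\le C\ell V\asymp1+y.
\]
For a smooth function $\chi$, let $[\chi]:=\sup(\ell|D\chi|+\ell^2|D^2\chi|)$. The product rule gives
\begin{align}
|A(\chi v)-\chi Av|&\le C[\chi]\big(y\ell^{-1}|Dv|+V|v|\big),\label{eq:comm}\\
|e^{-\chi}A(e^\chi v)-Av|&\le C[\chi]\big(y\ell^{-1}|Dv|+V|v|\big)\quad\text{if }[\chi]\le1.\label{eq:conj}
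\end{align}

Let $B$ be the disc with center $z_0\in\bar\HH\setminus\Sigma$ and radius $\delta\ell_0$, where $\ell_0:=\ell(z_0)$ and $\delta$ is small and fixed. On $B\cap\HH$ the functions $\ell$, $V$, $H$ and $e^\phi$ are comparable to their values at $z_0$, and $\int_{B\cap\HH}\fw\asymp\ell^2(y+\ell)^{\alpha-1}e^{-\phi}$. The function $H$ was chosen so that
\begin{equation}\label{eq:unit}
\|VH\|_{B\cap\HH}\asymp1.
\end{equation}
To \emph{rescale} means to use $(z-z_0)/\ell_0$ as the variable. We do so in two situations.
\begin{enumerate}
\item[(a)] Suppose $y\ge c\ell$ on $B$. Then $y\asymp\ell^2V$ there, and $V(z_0)^{-1}A$ becomes a uniformly elliptic operator with uniformly bounded affine coefficients. For $E\subset B$, the quantities $N_E(v)$ and $\|Vv\|_E$ are comparable to the unweighted $W^{2,p}$ and $L^p$ norms of the rescaled function $v/H(z_0)$.
\item[(b)] Suppose $z_0$ lies on the axis. Then $\ell_0A$ becomes $A_0+\ell_0A_1$. The same comparison holds, now with the norms of $y|D^2v|+|Dv|+|v|$ and of $v$ in $L^p(y^{\alpha-1})$.
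\end{enumerate}

Assumption \ref{assump:domain} gives $\operatorname{dist}(z,\Gamma_1)\ge c\ell(z)$ on $\Gamma_0$ and $y\ge c\ell$ on $\Gamma_1$. Choose small constants $\delta_1\gg\delta_2\gg\delta_3$, and choose maximal separated sets successively in $\Gamma_0$, in $\Gamma_1$, and in the part of $\sO$ not yet covered. We obtain discs $B_j$ with centers $z_j$ which cover $\bar\sO\setminus\Sigma$, such that the discs $4B_j$ have bounded overlap. Each is of one of three types.
\begin{enumerate}
\item[(I)] The radius is $\delta_1\ell(z_j)$, the center lies on $\Gamma_0$, and $4B_j\cap\HH\subset\sO$.
\item[(II)] The radius is $\delta_2\ell(z_j)$, the center lies on $\Gamma_1$, and $y\ge c\ell$ on $4B_j$. After rescaling and rotation, $\sO\cap4B_j$ is the part of $4B_j$ above a graph with uniformly bounded $C^{1,1}$ norm.
\item[(III)] The radius is $\delta_3\ell(z_j)$, $4B_j\subset\sO$, and $y\ge c\ell$ on $4B_j$.
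\end{enumerate}
The constant $\delta_1$ is fixed in Lemma \ref{lem:resolvent}. Choose $\chi_j\in C_0^\infty(3B_j)$ with $0\le\chi_j\le1$, $\chi_j=1$ on $2B_j$, and $[\chi_j]\le C$. Using a partition of $\sO$ into measurable subsets of the $B_j$, we write each $F\in L^p(\sO,\fw)$ as
\begin{equation}\label{eq:split}
F=\sum_jF_j,\qquad F_j=0\text{ outside }B_j,\qquad \|F\|^p=\sum_j\|F_j\|^p.
\end{equation}

As a smooth substitute for the distance in the metric $|dz|/\ell$, we use
\[
d(z,z'):=\big(1+|z-z'|^2\big)^{1/2}+\big(1+|\log\ell(z)-\log\ell(z')|^2\big)^{1/2}.
\]
Then $[d(\cdot,z')]\le C$. Each dyadic annulus about a corner contains a bounded number of the $z_j$, so at most $Cn^2$ indices obey $d(z,z_j)\le n$. Hence
\begin{equation}\label{eq:sum}
\sup_z\sum_je^{-\eps d(z,z_j)}<\infty\quad\text{for every }\eps>0.
\end{equation}
Fix $z_*\in\sO$ and a smooth $\zeta:\RR\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The functions $\zeta_n:=\zeta(d(\cdot,z_*)-n)$ have compact support in $\bar\HH\setminus\Sigma$ and obey $[\zeta_n]\le C$. On any compact subset of $\bar\HH\setminus\Sigma$ they equal $1$ for large $n$.

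\subsection{A comparison principle on bounded sets}\label{subsec:comparison}

The formal adjoint of $A$ with respect to $y^{\beta-1}dx\,dy$ is
\[
A'\eta=-\frac y2(\eta_{xx}+2\rho\sigma\eta_{xy}+\sigma^2\eta_{yy})+\Big(r-q-\beta\rho\sigma-\frac y2\Big)\eta_x-\kappa(\theta+y)\eta_y+(r-\beta\kappa)\eta.
\]
The involution $k\mapsto\hat k:=\mu-2\rho a/\sigma-k$ preserves $Q(a,k)$ and exchanges $k_+(a)$ and $k_-(a)$. Substitution gives
\begin{equation}\label{eq:expadj}
A'e^{-ax-ky}=\big(r-\Lambda(a,\hat k)-yQ(a,k)\big)e^{-ax-ky}.
\end{equation}
Since $Q(\frac12,0)=-\frac18$, we may fix $k_0<0$ with $Q(\frac12,k_0)<0$. Also $\Lambda(\frac12,k_0)<r$. Thus, taking $a=\frac12$,
\begin{equation}\label{eq:positive}
Ae^{x/2+k_0y}>0\quad\text{and}\quad A'e^{-x/2-\hat k_0y}>0\quad\text{on }\bar\HH.
\end{equation}

\begin{lem}[Green's inequality]\label{lem:Green}
Let $G\subset\RR^2$ be open and let $v,Dv,F\in L^1(G\cap\HH,y^{\beta-1})$. If $Av\ge F$ in the sense of distributions on $G\cap\HH$, then
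\[
\int_\HH F\eta\,y^{\beta-1}\le\int_\HH v\,(A'\eta)\,y^{\beta-1}\quad\text{for all }0\le\eta\in C_0^\infty(G).
\]
\end{lem}

\begin{proof}
The inequality holds with $\xi\eta$ in place of $\eta$, where $\xi(y):=\zeta(2-y/\eps)$. We have
\[
A'(\xi\eta)=\xi A'\eta-\tfrac12\sigma^2\eta\,y^{1-\beta}(y^\beta\xi')'+O(y|\xi'|).
\]
After an integration by parts, the middle term contributes $\frac12\sigma^2\int y^\beta\xi'(v\eta)_y$. Since $y|\xi'|$ is bounded and vanishes for $y>2\eps$, both error terms tend to zero with $\eps$.
\end{proof}

\begin{lem}[Comparison principle]\label{lem:comparison}
Let $\sU\subset\HH$ be open and let $w\in W^{2,p}_{\mathrm{loc}}(\sU)$ obey $\limsup w\le0$ at each point of $\HH\cap\partial\sU$. Suppose that $\{w>0\}$ is bounded and that $w^+,Dw^+\in L^1(\sU,y^{\beta-1})$. If $Aw\le0$ a.e. on $\{w>0\}$, then $w\le0$.
\end{lem}

\begin{proof}
Let $\Phi$ be smooth and convex, with $\Phi=0$ on $(-\infty,\eps]$ and $\Phi'=1$ on $[2\eps,\infty)$. The function $\Phi(w)$ vanishes near $\HH\cap\partial\sU$, and we extend it by zero. It lies in $W^{2,1}_{\mathrm{loc}}(\HH)$, since $Dw\in L^2_{\mathrm{loc}}(\sU)$ in two dimensions. By convexity,
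\[
A\Phi(w)\le\Phi'(w)Aw+r\big(\Phi(w)-w\Phi'(w)\big)\le0.
\]
Apply Lemma \ref{lem:Green} with $v=-\Phi(w)$, $F=0$, and $\eta=e^{-x/2-\hat k_0y}$ near the support of $v$. By \eqref{eq:positive} we get $\Phi(w)=0$, so $w\le2\eps$. Let $\eps\to0$.
\end{proof}

\subsection{Solvability on small discs}\label{subsec:solve}

\begin{lem}[Local resolvents]\label{lem:resolvent}
If $\delta_1$ is small, there is a $t_0$ such that the following holds for $t\ge t_0$, and for all $t\ge0$ if $B_j$ is of type \textup{(I)}. Let $E=\sO\cap4B_j$ and $F\in L^p(E,\fw)$. There is a function $v$, depending linearly on $F$, such that $(A+tV)v=F$ on $E$, $v=0$ on $\Gamma_1\cap4B_j$, and
\[
N_E(v)+t\|Vv\|_E\le C\|F\|_E,\qquad \|y\ell^{-1}Dv\|_E\le o(1)\|F\|_E.
\]
Here $C$ is independent of $j$ and $t$, and $o(1)\to0$ as $t\to\infty$, uniformly in $j$.
\end{lem}

\begin{proof}
For types (II) and (III) we use a classical fact \cite[Chapters 5 and 8]{Krylov}. Let $T=-a^{ij}\partial_{ij}+b^i\partial_i+c$ be uniformly elliptic on the plane or a half-plane, with bounded coefficients and Lipschitz $a^{ij}$. Then for large $t$ the problem $(T+t)v=F$, with zero Dirichlet data, has a unique solution in $W^{2,p}$, and
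\[
\|D^2v\|_{L^p}+t^{1/2}\|Dv\|_{L^p}+t\|v\|_{L^p}\le C\|F\|_{L^p},
\]
with constants depending only on $p$ and the bounds for the coefficients. We apply this to $V^{-1}A$, after rescaling, flattening $\Gamma_1$ in type (II), and extending the coefficients.

For type (I) we rescale, and use the space $\sD$ and the norm $|\cdot|_p$ of Theorem \ref{thm:Negro}. On $\{|z|<4\delta_1\}$ the operator $\ell_0(A+tV)$ agrees with
\[
T:=A_0+1+t+1_{\{|z|<4\delta_1\}}\big(\ell_0A_1-1+t(\ell_0V-1)\big).
\]
On that set $|\ell_0V-1|\le C\delta_1$. By \eqref{eq:small}, the last term of $Tv$ has norm at most $\eps(\delta_1)(\|v\|_\sD+t|v|_p)$, where $\eps(\delta_1)\to0$ as $\delta_1\to0$. By \eqref{eq:model} and a Neumann series, for small $\delta_1$ the operator $T$ is invertible for all $t\ge0$, with $\|v\|_\sD+t|v|_p\le C|Tv|_p$. This gives $v$ and the first estimate.

For the second, split the half-disc at height $\eps$ and use the usual interpolation inequality above that height. This bounds the norm of $yDv$ on the half-disc by $C\eps\|v\|_\sD+C_\eps|v|_p$, which suffices.
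\end{proof}

\begin{lem}[Local solutions with bounded error]\label{lem:localsuper}
Let $0\le F\in L^p(\sO,\fw)$ vanish outside $B_j$. There is a $v\in W^{2,p}(\sO,\fw)$, vanishing outside $3B_j$ and non-negative on $\Gamma_1$, such that
\[
\|Vv\|\le C\|F\|\qquad\text{and}\qquad|Av-F|\le C\|F\|\,VH\quad\text{a.e. on }\sO.
\]
\end{lem}

\begin{proof}
Extend $F$ by zero. We first solve $A\tilde v=F$ on $\HH\cap4B_j$ with $N_{\HH\cap4B_j}(\tilde v)\le C\|F\|$. For type (I), use Lemma \ref{lem:resolvent} with $t=0$. For the other types, solve the Dirichlet problem on the whole disc $4B_j$ with zero boundary values \cite[Theorem 9.15 and Lemma 9.17]{GT}. The constant is uniform because the rescaled operators lie in a compact, finite-dimensional family of elliptic operators with non-negative zeroth-order coefficient. For these types $\tilde v\ge0$, by the maximum principle and approximation of $F$.

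Put $v:=\chi_j\tilde v$. The error $Av-F$ is supported in $3B_j\setminus2B_j$. Since $A\tilde v=0$ outside $B_j$, Lemma \ref{lem:sup} gives $|\tilde v|+\ell|D\tilde v|\le C\|F\|H$ on that annulus. Now apply \eqref{eq:comm}.
\end{proof}

\section{Construction of supersolutions}\label{sec:super}

We study the corners in \S\ref{subsec:corner}. In \S\ref{subsec:global} we combine the two conditions of Theorem \ref{thm:main}(1) into one, and in \S\ref{subsec:infinity} we prove Theorem \ref{thm:range}.

Call a positive $C^2$ function $h$ a \emph{strict supersolution} on an open set if $\ell|Dh|\le Ch$ and $Ah\ge cVh$ there. By \eqref{eq:conj}, for each strict supersolution $h$ there is an $\eps>0$ such that
\begin{equation}\label{eq:perturb}
e^\chi h\text{ is a strict supersolution, with uniform constants, whenever }[\chi]\le\eps.
\end{equation}
This applies to $e^\chi=(K+y)^\nu$ for any $\nu\in\RR$ and large $K$. We also use the following consequence of the chain rule and Euler's identity. If $\mathsf m$ is smooth, concave and homogeneous of degree one on $(0,\infty)^2$, then
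\begin{equation}\label{eq:concave}
A\,\mathsf m(h_1,h_2)\ge(\partial_1\mathsf m)Ah_1+(\partial_2\mathsf m)Ah_2,
\end{equation}
and the same holds for $A_0$.

\subsection{Supersolutions and subsolutions near a corner}\label{subsec:corner}

In the coordinates of Definition \ref{defn:corner},
\[
A_0=-\tfrac12\sigma L,\qquad L:=Y\Delta+\tau\partial_X+\beta\partial_Y,\qquad L(R^\lambda\Theta)=R^{\lambda-1}\sL_\lambda\Theta,
\]
while $A_1(R^\lambda\Theta)=O(R^\lambda)$.

\begin{lem}[Homogeneous barriers]\label{lem:corner}
Let $P$ be a corner.
\begin{enumerate}
\item If $s<\lambda_P$, there is a strict supersolution $h_P\asymp R^s$ on $\sO\cap\{R<R_0\}$ for some $R_0>0$.
\item If $\lambda_P<\lambda\le2\lambda_P<\infty$, there are a sector $S=\{0<R<R_0,\ 0<\vt<\omega'\}$, with $\bar S\cap\HH\subset\sO$ and $\bar S\cap\Sigma=\{P\}$, and a function $w=R^\lambda\Theta(\vt)$ with $Aw\le0$ on $S$. Here $\Theta$ is smooth on $[0,\omega']$ and $\Theta(0)>0>\Theta(\omega')$.
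\end{enumerate}
\end{lem}

\begin{proof}
(1) It suffices to find a smooth $\Theta>0$ with $\sL_s\Theta<0$ on $[0,\omega']$ for some $\omega'>\omega$, and to set $h_P=R^s\Theta$. If $0\le s<\lambda_P$, then $\Theta_s>0$ on such an interval. For small $\eps>0$, the analytic solution of $\sL_s\Theta=-\eps\Theta$ with $\Theta(0)=1$ is still positive there.

If $-\beta<s<0$, let $\tilde\Theta$ be the function just constructed for $s=0$. Substitution shows that $\sL_{-\beta}e^{\tau\vt}=0$. By \eqref{eq:concave}, we may take $h_P=(R^{-\beta}e^{\tau\vt})^\nu\tilde\Theta^{1-\nu}$ with $\nu=-s/\beta$.

(2) Write $\lambda=(1+\nu)\lambda_P$, so that $0<\nu\le1$. Let $\omega_0\le\omega$ be the first zero of $\Theta_{\lambda_P}$, and put $w_0:=R^{\lambda_P}\Theta_{\lambda_P}$. Since $\Theta_{\lambda_P}$ and its derivative have no common zero,
\[
Lw_0^{1+\nu}=\nu(1+\nu)Yw_0^{\nu-1}|D_{X,Y}w_0|^2\ge cR^{\lambda-1}\sin\vt\quad\text{for }0\le\vt<\omega_0.
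\]
For large $K$, the function $\sL_\lambda e^{-K\vt}$ is negative near $\vt=0$. Hence, for small $\eps>0$, the function $w:=w_0^{1+\nu}-\eps R^\lambda e^{-K\vt}$ obeys $Lw\ge c'R^{\lambda-1}$ for $0\le\vt<\omega_0$. It is positive at $\vt=0$ and negative at $\vt=\omega'$ if $\omega'<\omega_0$ is close to $\omega_0$. Finally take $R_0$ small.
\end{proof}

\subsection{Supersolutions on the whole domain}\label{subsec:global}

\begin{prop}[Global form of the criterion]\label{prop:global}
Condition \textup{(1)} of Theorem \ref{thm:main} holds if and only if there is a strict supersolution $h\asymp H$ on $\sO$.
\end{prop}

\begin{proof}
By \eqref{eq:perturb} we may replace $H$ by $\ell^se^{\phi/p}$.

Assume (1), and let $h_\infty$ be a Lyapunov function. Put $h_0:=\mathsf m(e^{x/2+k_0y},1)$, where $\mathsf m(a,b)=ab/(a+b)$. Then $h_0$ and $Dh_0$ are bounded, and $Ah_0>0$ on $\bar\HH$ by \eqref{eq:positive} and \eqref{eq:concave}. Let $\chi\ge0$ be smooth, vanish on a large disc, and equal $1$ outside a larger one. Since $\phi$ is bounded below, for large $K$ the function $h_1:=\chi h_\infty+Kh_0$ obeys the inequalities of Definition \ref{defn:Lyapunov} on all of $\sO$.

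It remains to modify $h_1$ near the corners, using Lemma \ref{lem:corner}(1). If $s\le0$, take
\[
h:=K'h_1+\sum_P\chi_Ph_P,
\]
where $\chi_P$ is a cutoff function equal to $1$ near $P$, and $K'$ is large enough to absorb the cutoff errors. If $s>0$, let $\mathsf m(a,b):=b\,\Phi(a/b)$, where $\Phi$ is smooth and concave, $\Phi(t)=t$ for $t\le\frac12$, and $\Phi(t)=1$ for $t\ge2$. Choose $K'$ so that $K'h_P\ge2h_1$ near $\{R=R_0\}$, and replace $h_1$ by $\mathsf m(K'h_P,h_1)$ on $\{R<R_0\}$. The new function equals $K'h_P$ near $P$, and it is a strict supersolution by \eqref{eq:concave}.

Conversely, a strict supersolution $h\asymp\ell^se^{\phi/p}$ is a Lyapunov function outside a large disc. Suppose that $\lambda_P\le s$ at some corner. By \eqref{eq:perturb}, $\tilde h:=\ell^\eps h$ is a strict supersolution for small $\eps>0$. Take $S$ and $w$ from Lemma \ref{lem:corner}(2), with $\lambda<s+\eps$. For small $c>0$ we have $cw\le\tilde h$ on $\HH\cap\partial S$. The gradients of $w$ and $\tilde h$ are $O(R^{-1})$, so they lie in $L^1(S,y^{\beta-1})$. Lemma \ref{lem:comparison} gives $cw\le\tilde h\le CR^{s+\eps}$ on $S$. This is impossible as $R\to0$ along a ray on which $w>0$.
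\end{proof}

\subsection{Lyapunov functions for the standard weight}\label{subsec:infinity}

\begin{proof}[Proof of Theorem \ref{thm:range}]
\emph{Sufficiency.} Let $a\in I_p$. Choose $k\in(k_-(a),\mu/p)$ so close to $k_-(a)$ that $\Lambda(a,k)<r$. Both $Q(a,k)$ and $Q(a,\mu/p)$ are negative. By \eqref{eq:exp}, for large $K$,
\[
h_a:=e^{ax}\big(e^{\mu y/p}+Ke^{ky}\big)\asymp e^{ax+\mu y/p}\quad\text{obeys}\quad Ah_a\ge c(1+y)h_a\ \text{ on }\HH.
\]
Indeed, the first term gives this for large $y$, and the second compensates on the remaining bounded range of $y$. If $x$ is unbounded on $\sO$ in both directions, take $h=h_{\gamma/p}+h_{-\gamma/p}$. If it is unbounded in one direction, keep the corresponding term. If it is bounded, take $h=h_a$ for any $a\in I_p$.

\emph{Necessity.} Let $h$ be a Lyapunov function. Fix a sign with $\sup_\sO(\pm x)=\infty$ and put $a:=\pm\gamma/p$. We must show that $a\in I_p$. Since $\sO$ has wide ends, for each $n$ there is a half-disc of radius $n$, centered at a point $(x_n,0)$, on which $h$ is defined and $h\asymp e^{ax+\mu y/p}$. Let $\chi\ge0$ be smooth and compactly supported in the unit disc. Apply Lemma \ref{lem:Green} to $h$ with
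\[
\eta:=\chi\big((x-x_n)/n,\ y/n\big)\,e^{-ax-ky}.
\]
The terms of $A'\eta$ that contain derivatives of $\chi$ are at most $Cn^{-1}(1+y)e^{-ax-ky}$ in absolute value. So \eqref{eq:expadj} gives
\[
\int_\HH\big(c(1+y)+yQ(a,k)+\Lambda(a,\hat k)-r\big)h\eta\,y^{\beta-1}\le C\int_0^n(1+y)\,y^{\beta-1}e^{(\mu/p-k)y}\,dy.
\]
First take $k=\mu/p$ and $\chi\not\equiv0$ supported in $\{y>\frac12\}$. The right side is $O(n^{\beta+1})$. If $Q(a,\mu/p)\ge0$, the left side is at least $c'n^{\beta+2}$ for large $n$. Hence $Q(a,\mu/p)<0$.

Next take $k=k_+(a)>\mu/p$ and $\chi=1$ near the origin. The right side is now bounded, while $Q(a,k)=0$ and $\hat k=k_-(a)$. If $\Lambda(a,k_-(a))\ge r$, the left side is at least $c'n$. Hence $\Lambda(a,k_-(a))<r$.
\end{proof}

\section{Existence and uniqueness of solutions to the linear equation}\label{sec:linear}

We say that $A$ obeys the \emph{one-sided estimate} if
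\begin{equation}\label{eq:K}
\|Vw^+\|\le C\|(Aw)^+1_{\{w>0\}}\|\quad\text{for all }w\in W^{2,p}(\sO,\fw)\text{ with }w\le0\text{ on }\Gamma_1.
\end{equation}
In \S\ref{subsec:K} we derive \eqref{eq:K} from either of the first two conditions of Theorem \ref{thm:main}. In \S\ref{subsec:iso} we show that \eqref{eq:K} makes $A$ invertible, and in \S\ref{subsec:converse} that it implies condition (1).

\subsection{The one-sided estimate}\label{subsec:K}

\begin{prop}[Sufficient conditions for the one-sided estimate]\label{prop:K}
Each of the conditions \textup{(1)} and \textup{(2)} of Theorem \ref{thm:main} implies \eqref{eq:K}.
\end{prop}

\begin{proof}
Let $0\le F\in L^p(\sO,\fw)$ vanish outside a compact subset of $\bar\sO\setminus\Sigma$. Call $U\in W^{2,p}_{\mathrm{loc}}(\sO)$ a \emph{majorant} for $F$ if $U\ge0$, $AU\ge F$, and $U,DU$ lie in $L^p(\fw)$ on compact subsets of $\bar\sO\setminus\Sigma$. We claim that under either condition,
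\begin{equation}\label{eq:majorant}
\text{every such $F$ has a majorant $U$ with }\|VU\|\le C\|F\|.
\end{equation}

\smallskip\noindent\textbf{Step 1.} \emph{Condition \textup{(1)} implies \eqref{eq:majorant}.}
Let $h\asymp H$ be given by Proposition \ref{prop:global}. By \eqref{eq:perturb}, for a fixed small $\eps$ the functions $h_j:=e^{-\eps d(\cdot,z_j)}h$ are strict supersolutions with uniform constants. In particular $Ah_j\ge cVH\,1_{3B_j}$. Decompose $F$ as in \eqref{eq:split}; the sum is finite. Let $v_j$ be the function given by Lemma \ref{lem:localsuper} for $F_j$. For a large constant $K$,
\[
U:=\sum_j\big(v_j+K\|F_j\|h_j\big)\quad\text{obeys}\quad AU\ge F.
\]
The set $\{U<0\}$ lies in finitely many discs $3B_j$, and $\liminf U\ge0$ at $\Gamma_1$. So $U\ge0$, by \eqref{eq:L1} and Lemma \ref{lem:comparison}. Finally, bounded overlap, \eqref{eq:unit}, and Schur's test with \eqref{eq:sum} give
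\[
\|VU\|^p\le C\sum_j\|F_j\|^p+C\sum_i\Big(\sum_je^{-\eps d(z_i,z_j)}\|F_j\|\Big)^p\le C\|F\|^p.
\]

\smallskip\noindent\textbf{Step 2.} \emph{Condition \textup{(2)} implies \eqref{eq:majorant}.}
Otherwise there are functions $F^{(n)}$ as above, of norm one, all of whose majorants obey $\|VU\|\ge4^n$. Let $u$ solve \eqref{eq:obstacle} with $g=\psi=0$ and $f=\sum_n2^{-n}F^{(n)}$. Then $2^nu$ is a majorant for $F^{(n)}$, so $\|Vu\|\ge2^n$ for all $n$. This contradicts Lemma \ref{lem:Hardy}.

\smallskip\noindent\textbf{Step 3.} \emph{Proof of \eqref{eq:K}.}
Let $U_n$ be a majorant as in \eqref{eq:majorant} for $F^{(n)}:=(A(\zeta_nw))^+1_{\{w>0\}}$. Where $\zeta_nw>U_n$ we have $w>0$, and hence $A(\zeta_nw-U_n)\le0$. Lemma \ref{lem:comparison} gives $\zeta_nw\le U_n$. By \eqref{eq:comm},
\[
\|V\zeta_nw^+\|\le C\|(Aw)^+1_{\{w>0\}}\|+C\big\|\big((1+y)|Dw|+Vw^+\big)1_{\{d(\cdot,z_*)\ge n\}}\big\|.
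\]
The last term tends to zero as $n\to\infty$, because $Vw^+\in L^p(\sO,\fw)$ by Lemma \ref{lem:Hardy}.
\end{proof}

\subsection{Invertibility of the Heston operator}\label{subsec:iso}

\begin{prop}[Existence, uniqueness and global regularity]\label{prop:iso}
If \eqref{eq:K} holds, then $A:\sX\to L^p(\sO,\fw)$ is an isomorphism, and $A^{-1}F\ge0$ whenever $F\ge0$.
\end{prop}

\begin{proof}
Let $t\ge0$ and $u\in\sX$. On $\{u>0\}$ we have $Au\le(A+tV)u$. Applying \eqref{eq:K} to $u$ and to $-u$, we get
\begin{equation}\label{eq:zeroth}
\|Vu\|\le C\|(A+tV)u\|,
\end{equation}
with $C$ independent of $t$. In particular, the bounded operator $A+tV:\sX\to L^p(\sO,\fw)$ is injective.

It is also surjective for large $t$. Given $F$, let $v_j$ be the solution from Lemma \ref{lem:resolvent} with right-hand side $F_j$, and put $S_tF:=\sum_j\chi_jv_j$. By bounded overlap, $S_t$ is a bounded linear map into $\sX$. By \eqref{eq:comm} and Lemma \ref{lem:resolvent},
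\[
\|(A+tV)S_tF-F\|^p\le C\sum_j\big\|y\ell^{-1}|Dv_j|+V|v_j|\big\|_{\sO\cap3B_j}^p\le o(1)\|F\|^p.
\]
So $(A+t_1V)S_{t_1}$ is invertible for some $t_1$, and $A+t_1V$ is an isomorphism.

For $0\le t\le t_1$, estimate \eqref{eq:zeroth} now gives
\[
N(u)\le C\|(A+t_1V)u\|\le C\|(A+tV)u\|+Ct_1\|Vu\|\le C'\|(A+tV)u\|.
\]
By the method of continuity, $A$ is an isomorphism. Positivity follows from \eqref{eq:K} applied to $-A^{-1}F$.
\end{proof}

\subsection{Necessity of the criterion}\label{subsec:converse}

\begin{prop}[The one-sided estimate yields a supersolution]\label{prop:converse}
If \eqref{eq:K} holds, then so does condition \textup{(1)} of Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
Put $u_n:=A^{-1}(\zeta_nVH)\ge0$. Given $z_0\in\sO$, let $v:=e^{-\eps d(\cdot,z_0)}u_n\in\sX$. By Proposition \ref{prop:iso} and \eqref{eq:conj},
\[
N(v)\le C\|Av\|\le C\|e^{-\eps d(\cdot,z_0)}VH\|+C\eps N(v).
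\]
Fix $\eps$, independent of $z_0$ and $n$, so small that the last term can be absorbed. By \eqref{eq:unit} and \eqref{eq:sum} we get $N(v)\le C$. Hence $N_{\sO\cap B}(u_n)\le C$ on the disc $B$ with center $z_0$ and radius $\delta\ell(z_0)$, uniformly in $z_0$ and $n$.

A subsequence therefore converges weakly on all these discs to a function $u\ge0$ which obeys the same bounds, with $Au=VH$ on $\sO$ and $u=0$ on $\Gamma_1$. This function is smooth in $\sO$, and Lemma \ref{lem:sup} gives $u+\ell|Du|\le CH$. Since $\ell|DH|\le CH$ and $|AH|\le CVH$, the function $H+Ku$ is a strict supersolution comparable to $H$ when $K$ is large. Now apply Proposition \ref{prop:global}.
\end{proof}

\section{Existence and uniqueness of solutions to the obstacle problem}\label{sec:obstacle}

We prove the main theorems in \S\ref{subsec:proofs}. In \S\ref{subsec:beyond} we discuss what remains true when the criterion fails.

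\subsection{Penalization and proofs of the main theorems}\label{subsec:proofs}

\begin{prop}[Solution of the obstacle problem]\label{prop:obstacle}
If \eqref{eq:K} holds, then so do condition \textup{(3)} of Theorem \ref{thm:main} and \eqref{eq:stability}.
\end{prop}

\begin{proof}
Let $\mathscr C:=\{\eta\in L^p(\sO,\fw):0\le\eta\le F_\psi\}$, a closed, bounded, convex set. For $\eta\in\mathscr C$ put
\[
u_\eta:=g+A^{-1}(f+\eta-Ag).
\]
By Proposition \ref{prop:iso}, each $u_\eta$ obeys \eqref{eq:main} and equals $g$ on $\Gamma_1$. If $\eta_n\rightharpoonup\eta$ weakly, then $u_{\eta_n}\to u_\eta$ locally uniformly in $\sO$, by the Rellich--Kondrachov theorem on discs compactly contained in $\sO$.

For $\eps>0$, let $\pi_\eps(t):=\min\{1,(1-t/\eps)^+\}$ and define $T_\eps:\mathscr C\to\mathscr C$ by
\[
T_\eps\eta:=F_\psi\,\pi_\eps(u_\eta-\psi).
\]
By dominated convergence, $T_\eps$ maps weakly convergent sequences to norm convergent ones. So it is continuous with relatively compact image, and Schauder's theorem gives a fixed point $\eta_\eps$. Write $u_\eps:=u_{\eta_\eps}$. On $\{\psi_i>u_\eps\}$ we have $\eta_\eps=F_\psi$, and thus
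\[
A(\psi_i-u_\eps)=A\psi_i-f-F_\psi\le0.
\]
By \eqref{eq:K}, $u_\eps\ge\psi_i$ for every $i$.

Along a sequence $\eps\to0$ we have $\eta_\eps\rightharpoonup\eta\in\mathscr C$, and then $u:=u_\eta\ge\psi$. At almost every point where $u>\psi$, we have $\eta_\eps=0$ for small $\eps$ in this sequence. Hence $Au-f=\eta=0$ a.e. on $\{u>\psi\}$, and $u$ solves \eqref{eq:obstacle}.

Let $u,\tilde u$ be as in \eqref{eq:stability}. On $\{u>\tilde u\}$ we have $u>\psi$, so $A(u-\tilde u)\le f-\tilde f$ there. Thus \eqref{eq:K} gives \eqref{eq:stability}, and uniqueness follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:K} and \ref{prop:converse}, condition (1) is equivalent to \eqref{eq:K}. By Proposition \ref{prop:obstacle}, \eqref{eq:K} implies (3). Clearly (3) implies (2), and (2) implies \eqref{eq:K} by Proposition \ref{prop:K}. The remaining assertions are contained in Propositions \ref{prop:iso} and \ref{prop:obstacle}.
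\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H2}]
Here $s=(1-\beta)/2$. By Theorems \ref{thm:main} and \ref{thm:range}, it suffices to check that $\lambda_P>s$ at every corner. This is clear if $\beta\ge1$. If $\beta<1$ and $b_1=0$, then $\tau=0$, and the equation $\sL_\lambda\Theta=0$ reads
\[
(\sin^\beta\vt\,\Theta')'+\lambda(\lambda+\beta)\sin^\beta\vt\,\Theta=0.
\]
Substitution shows that $\Theta_s=\cos^{1-\beta}(\vt/2)$, which is positive on $[0,\pi)$. By Sturm comparison, $\Theta_\lambda>0$ on $[0,\pi)$ for all $0\le\lambda\le s$. Hence $\lambda_P>s$.
\end{proof}

\subsection{The obstacle problem when the criterion fails}\label{subsec:beyond}

Even without a Lyapunov function, data lying between envelope functions give a solution. The proof uses the monotone iteration of \cite[\S4.4]{DF}, which goes back to Bensoussan and Lions.

\begin{cor}[Existence between envelope functions]\label{cor:envelope}
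Suppose only that $\lambda_P>s$ at every corner. Let $f\in L^p(\sO,\fw)$, and let $g,\psi,m,M\in W^{2,p}(\sO,\fw)$ obey $(1+y)(|g|+|\psi|+|m|+|M|)\in L^p(\sO,\fw)$. Assume that
\[
Am\le f\le AM\ \text{ and }\ \max\{m,\psi\}\le M\ \text{ on }\sO,\qquad \max\{m,\psi\}\le g\le M\ \text{ on }\Gamma_1.
\]
Then \eqref{eq:obstacle} has a solution $u\in W^{2,p}(\sO,\fw)$ with $m\le u\le M$ and
\[
\|u\|_{2,p}\le C\big(\|f\|+\|g\|_{2,p}+\|\psi\|_{2,p}+\|(1+y)(u-g)\|\big).
\]
\end{cor}

\begin{proof}
For large $t$, the function $e^{\phi/p}$ is a Lyapunov function for $\tilde A:=A+t(1+y)$. The new term is non-negative, so Lemma \ref{lem:comparison} and the supersolutions $h_0,h_P$ remain valid for $\tilde A$. After rescaling, the new term is a bounded affine function of $y$ alone, so the proofs of Lemmas \ref{lem:resolvent}, \ref{lem:localsuper} and \ref{lem:sup} are unchanged. Thus \eqref{eq:K} and Propositions \ref{prop:iso} and \ref{prop:obstacle} hold for $\tilde A$, the last for data with $\tilde Ag,\tilde A\psi\in L^p(\sO,\fw)$.

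Let $u_0:=M$, and let $u_{n+1}$ solve the obstacle problem for $\tilde A$ with source $f+t(1+y)u_n$. Applying \eqref{eq:K} to $u_{n+1}-u_n$ and to $m-u_{n+1}$ gives $m\le u_{n+1}\le u_n$ by induction. Since $u_n\ge\psi$, the first part of \eqref{eq:main} gives
\[
0\le\tilde Au_{n+1}-f-t(1+y)u_n\le(A\psi-f)^+.
\]
So the $u_n$ are bounded in $W^{2,p}(\sO,\fw)$, and their limit $u$ obeys $0\le Au-f\le(A\psi-f)^+$. On $\{u>\psi\}$ every $u_n$ exceeds $\psi$, so $Au=f$ there. The estimate follows from $\|u-g\|_{2,p}\le C\|\tilde A(u-g)\|$.
\end{proof}

\begin{exmp}[Non-uniqueness above the critical weight]\label{ex:nonunique}
Let $\sO=\HH$, $\rho=0$, $q=r$, and $0<k:=r/(\kappa\theta)<\mu/2$. Then $b_1=0$, and \eqref{eq:I} gives
\[
\gamma_\pm(2)=\sqrt{1+4k(2\kappa-\sigma^2k)}\pm1.
\]
By \eqref{eq:exp}, every non-negative multiple of $e^{-\gamma_-(2)x/2+ky}$ solves \eqref{eq:obstacle} with $f=\psi=0$. These functions lie in $H^2(\HH,\fw)$ when $\gamma>\gamma_-(2)$. The data admit the envelope functions $m=M=0$ and the barrier function $e^{\eps y}$ in the sense of \cite{DF}. Since $\gamma_-(2)\to0$ as $r\to0$, the constant $\gamma_0$ in \cite[Theorem 1.6]{DF} must tend to zero with $r$. The explicit value in \cite[\S2.4]{DF} does not.
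\end{exmp}

\begin{exmp}[Non-existence when $b_1\ne0$]\label{ex:corner}
The condition $b_1=0$ says that the drift on the axis is conormal. This property is invariant under linear changes of variables, so, contrary to \cite[Lemma 2.2]{DF}, it restricts the coefficients. The restriction matters.

Let $\sO=(0,\infty)^2$, $p=2$, $\rho=q=0$ and $\beta<1$, with the standard weight. Then $\tau=2r/\sigma$. In the variable $\xi=\tau\vt$, the equation $\sL_\lambda\Theta=0$ tends, as $r\to\infty$, to Kummer's equation $\xi\Theta''+(\beta-\xi)\Theta'+\lambda\Theta=0$. For $0<\lambda<1$ the analytic solution of the latter changes sign, because all its Taylor coefficients after the first are negative. Hence $\lambda_P<s$ for large $r$.

Take $S$ and $w$ from Lemma \ref{lem:corner}(2), with $\lambda<s$. Let $f=g=0$, and let $\psi\in C_0^\infty(\sO\cup\Gamma_0)$ take values in $[0,1]$ and equal $1$ on the circular arc of $\partial S$. A solution $u\in H^2(\sO,\fw)$ would obey $u\ge cw$ on $S$, by Lemma \ref{lem:comparison}. Then $Vu\notin L^2(\sO,\fw)$, contradicting Lemma \ref{lem:Hardy}. So there is no such solution, although the data admit the envelope functions $m=0$, $M=1$ and the barrier function $e^{\eps y}$.
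\end{exmp}

\appendix

\section{Weighted Sobolev spaces and the model operator}\label{sec:appendix}

\subsection{Hardy inequalities}

\begin{lem}[Hardy inequality]\label{lem:Hardy}
If $w\in W^{2,p}(\sO,\fw)$ and $w\le0$ on $\Gamma_1$, then $\|Vw^+\|\le C\|w\|_{2,p}$.
\end{lem}

\begin{proof}
Let $W$ be a weight on an interval $(a,b)$ with $\int_t^bW\le KW(t)$ for all $t$, and let $v(a)=0$. Integration by parts and H\"older's inequality give
\begin{equation}\label{eq:Hardy}
\|v\|_{L^p(W)}\le pK\|v'\|_{L^p(W)}.
\end{equation}
Extend $w^+$ by zero to $\HH$. On vertical lines, apply \eqref{eq:Hardy} to $\zeta(2-y)w^+$, with $W=y^{p+\alpha-1}e^{-\phi}$ on $(1,\infty)$. This is allowed because $\phi_y\ge c$, and it bounds $\|yw^+\|$.

A small circle about a corner meets $\sO$ in a single arc from $\Gamma_0$ to $\Gamma_1$, whose opening is bounded away from $\pi$. If $\vt$ is the angle measured from $\Gamma_0$, then $\int_0^\vt\sin^{\alpha-1}\le C\sin^{\alpha-1}\vt$ on this arc. Apply \eqref{eq:Hardy} along the arc, starting from $\Gamma_1$, and integrate over the radius. This bounds $w^+/\ell$ near the corner by $C\|Dw\|$.
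\end{proof}

\subsection{The model operator on the half-plane}

Let $|\cdot|_p$ be the norm of $L^p(\HH,y^{\alpha-1})$, and let $\sD$ be the space with norm
\[
\|v\|_\sD:=|yD^2v|_p+|(1+y^{1/2})Dv|_p+|v|_p.
\]
The classical Hardy inequality states that $|v|_p\le(p/\alpha)|yv_y|_p$ if $v$ vanishes for large $y$. Apply it to $\xi(y)v$, where $\xi=1$ for $y<\delta$, $\xi=0$ for $y>\sqrt\delta$, and $y|\xi'|\le C/|\log\delta|$. For small $\delta$ we get
\begin{equation}\label{eq:small}
\big|1_{\{y<\delta\}}(|v|+y|Dv|)\big|_p\le C|\log\delta|^{-1}\|v\|_\sD.
\end{equation}

\begin{thm}[Resolvent of the model operator; Negro {\cite[Theorem 5.2]{Negro}}]\label{thm:Negro}
Let $1<p<\infty$ and $0<\alpha<p\beta$. The operator $-A_0$, with domain $\sD$, generates a bounded analytic semigroup on $L^p(\HH,y^{\alpha-1})$. In particular, $A_0+1+t$ is invertible for $t\ge0$, and
\begin{equation}\label{eq:model}
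\|v\|_\sD+t|v|_p\le C|(A_0+1+t)v|_p,\qquad v\in\sD,
\end{equation}
with $C$ independent of $t$.
\end{thm}

In the notation of \cite{Negro}, this is the case $\alpha_1=\alpha_2=1$, $m=\alpha-1$, $c/\gamma=\beta$. The domain is described there by requiring $v$, $y^{1/2}Dv$, $yD^2v$ and $(r-q)v_x+\kappa\theta v_y$ to lie in $L^p(\HH,y^{\alpha-1})$. It equals $\sD$, by the classical Hardy inequality applied to $\zeta(y-1)Dv$.

\subsection{Local gradient bounds}

We use the notation of \S\ref{subsec:scale}. For $p=2$ and $\alpha=\beta$, smoothness up to $\Gamma_0$ is proved in \cite{FP2}.

\begin{lem}[Local gradient bound]\label{lem:sup}
Let $\sU$ be $\sO$ or $\HH$. Let $B$ be the disc with center $z_0\in\sU$ and radius $\delta\ell(z_0)$, where $\delta$ is small, and let $K\ge0$ be a constant. Suppose that $N_{\sU\cap B}(v)<\infty$, that $Av=KVH$ on $\sU\cap B$, and that $v=0$ on $B\cap\HH\cap\partial\sU$. Then
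\[
|v(z_0)|+\ell(z_0)|Dv(z_0)|\le C_\delta\big(K+N_{\sU\cap B}(v)\big)H(z_0).
\]
\end{lem}

\begin{proof}
Normalize so that $K+N_{\sU\cap B}(v)=1$. Write $z_0=(x_0,y_0)$ and fix $\delta'\ll\delta$. If $y_0\ge\delta'\ell(z_0)$, we are in situation (a) of \S\ref{subsec:scale} on a smaller disc. The bound then follows from the classical interior and boundary estimates \cite[Theorems 9.11 and 9.13, Lemma 9.16]{GT} and Sobolev embedding.

Otherwise, rescale about $(x_0,0)$ and divide $v$ by $H(z_0)$. Since $y\ge c\ell$ on $\Gamma_1$, we obtain
\[
(A_0+\ell_0A_1)v=F\quad\text{on }(-4\delta',4\delta')\times(0,4\delta').
\]
Here $F$ and each of its derivatives are uniformly bounded, and $yD^2v$, $Dv$, $v$ are bounded in $L^p(y^{\alpha-1})$.

\smallskip\noindent\textbf{Step 1.} \emph{Tangential derivatives.}
Let $\chi\in C_0^\infty((-4\delta',4\delta')^2)$. Then $\chi v\in\sD$, and $(A_0+1)(\chi v)$ is a combination of $F$, $v$ and $yDv$ with smooth coefficients. Its $x$-derivative is therefore bounded in $L^p(y^{\alpha-1})$. Since $A_0$ commutes with translations in $x$, applying \eqref{eq:model} to difference quotients bounds $\partial_x(\chi v)$ in $\sD$. The function $v_x$ solves the same equation with $F_x$ in place of $F$, so the argument can be repeated. Put
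\[
\Psi_n(y):=\max_{i\le n}\sup_{|x|<\delta'}|\partial_x^iv_y|,\qquad \Phi_n(y):=1+y\Psi_n(y)+\max_{i\le n}\sup_{|x|<\delta'}|\partial_x^iv|.
\]
By Sobolev embedding in $x$, both are bounded in $L^p((0,2\delta'),y^{\alpha-1})$ for each $n$.

\smallskip\noindent\textbf{Step 2.} \emph{The normal derivative.}
The equation can be written as
\[
\tfrac12\sigma^2y^{1-\beta}(y^\beta v_y)_y=\ell_0A_1v-F-\tfrac12y(v_{xx}+2\rho\sigma v_{xy})-(r-q)v_x.
\]
Differentiate up to $n$ times in $x$ and integrate in $y$. No constant of integration appears, because $y^{-\beta}\notin L^p(y^{\alpha-1})$ near $0$. Thus
\begin{equation}\label{eq:ode}
\Psi_n(y)\le Cy^{-\beta}\int_0^yt^{\beta-1}\Phi_{n+2}(t)\,dt.
\end{equation}
H\"older's inequality gives $\Psi_n\le C_ny^{-\nu}$ for all $n$, where $\nu$ is a fixed non-integer in $[\alpha/p,\beta)$. Integration in $y$ then gives $\Phi_n\le C_ny^{-(\nu-1)^+}$, and \eqref{eq:ode} improves the bound to $\Psi_n\le C_ny^{-(\nu-1)^+}$. After finitely many such steps, $\Psi_0$ and $\Phi_1$ are bounded. This bounds $v$ and $Dv$ at the image of $z_0$.
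\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} B. Alziary and P. Tak\'a\v c, \emph{Analytic solutions and complete markets for the Heston model with stochastic volatility}, Electron. J. Differential Equations \textbf{2018}, No. 168, 1--54.

\bibitem{BR} H. Berestycki and L. Rossi, \emph{Generalizations and properties of the principal eigenvalue of elliptic operators in unbounded domains}, Comm. Pure Appl. Math. \textbf{68} (2015), 1014--1065.

\bibitem{CT} J.-M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{DF} P. Daskalopoulos and P. M. N. Feehan, \emph{Existence, uniqueness, and global regularity for degenerate elliptic obstacle problems in mathematical finance}, arXiv:1109.1075.

\bibitem{DF2} P. Daskalopoulos and P. M. N. Feehan, \emph{$C^{1,1}$ regularity for degenerate elliptic obstacle problems}, J. Differential Equations \textbf{260} (2016), 5043--5074.

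\bibitem{Feehan} P. M. N. Feehan, \emph{Maximum principles for boundary-degenerate second-order linear elliptic differential operators}, Comm. Partial Differential Equations \textbf{38} (2013), 1863--1935.

\bibitem{FP1} P. M. N. Feehan and C. A. Pop, \emph{Boundary-degenerate elliptic operators and H\"older continuity for solutions to variational equations and inequalities}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017), 1075--1129.

\bibitem{FP2} P. M. N. Feehan and C. A. Pop, \emph{Degenerate-elliptic operators in mathematical finance and higher-order regularity for solutions to variational equations}, Adv. Differential Equations \textbf{20} (2015), 361--432.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HV} R. Hempel and J. Voigt, \emph{The spectrum of a Schr\"odinger operator in $L_p(\RR^\nu)$ is $p$-independent}, Comm. Math. Phys. \textbf{104} (1986), 243--250.

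\bibitem{Heston} S. Heston, \emph{A closed-form solution for options with stochastic volatility with applications to bond and currency options}, Rev. Financial Stud. \textbf{6} (1993), 327--343.

\bibitem{Kato} T. Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. \textbf{13} (1972), 135--148.

\bibitem{KR} M. Keller-Ressel, \emph{Moment explosions and long-term behavior of affine stochastic volatility models}, Math. Finance \textbf{21} (2011), 73--98.

\bibitem{KJO} T. Kim, J. Jeon, and J. Oh, \emph{Sharp asymptotics for a free boundary touching a degenerate boundary: the perpetual Heston put}, arXiv:2610.29253.

\bibitem{Koch} H. Koch, \emph{Non-Euclidean singular integrals and the porous medium equation}, Habilitation thesis, University of Heidelberg, 1999.

\bibitem{Kondratev} V. A. Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. \textbf{16} (1967), 209--292.

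\bibitem{Krylov} N. V. Krylov, \emph{Lectures on elliptic and parabolic equations in Sobolev spaces}, American Mathematical Society, 2008.

\bibitem{LT} D. Lamberton and G. Terenzi, \emph{Variational formulation of American option prices in the Heston model}, SIAM J. Financial Math. \textbf{10} (2019), 261--308.

\bibitem{LS} H. Lewy and G. Stampacchia, \emph{On the regularity of the solution of a variational inequality}, Comm. Pure Appl. Math. \textbf{22} (1969), 153--188.

\bibitem{MNS} G. Metafune, L. Negro, and C. Spina, \emph{Regularity theory for parabolic operators in the half-space with boundary degeneracy}, arXiv:2309.14319.

\bibitem{Negro} L. Negro, \emph{Singular parabolic operators in the half-space with boundary degeneracy: Dirichlet and oblique derivative boundary conditions}, published 2025; arXiv:2405.09540.

\end{thebibliography}

\end{document}
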